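\documentclass[reqno]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\sA}{{\mathcal A}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}

\title[Typical intersections of $3$-adic Cantor sets]{The typical dimension of intersections of multiplicative translates of $3$-adic Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Sigma_3$ be the set of $3$-adic integers with no digit $2$. The sets $\sC(1,M)=\Sigma_3\cap\frac1M\Sigma_3$ arise from the problem of Erd\H{o}s on the ternary digits of $2^n$. Abram and Lagarias computed their Hausdorff dimensions by finite automata and found that these vary erratically with the integer $M$. This paper determines the typical value. The dimension tends to $\log_3(4/3)$ along almost all integers $M\equiv1\pmod 3$, and along almost all powers of $4$. It follows that the integers $M$ giving positive dimension have density $\frac12$, which solves a problem of Lagarias. These results come from a dichotomy for $3$-adic multipliers. For $M\in1+3\ZZ_3$ outside a set of Hausdorff dimension $0$, every line of slope $M$ meets $\Sigma_3\times\Sigma_3$ in a set of dimension $0$ or $\log_3(4/3)$, and the dimension is continuous at each line of the second kind. The set of $M\in 1+3\ZZ_3$ for which $\sC(1,M)$ fails to have the typical dimension has Hausdorff dimension exactly $\log_3 2$.
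\end{abstract}

\maketitle
\tableofcontents

%
\section{Introduction}

The problem treated here is as follows. Write $\Sigma_3$ for the set of $3$-adic integers having no digit $2$, a Cantor set of Hausdorff dimension $\log_3 2$. Given multipliers $M_1,\dots,M_k$, put
\[
\sC(1,M_1,\dots,M_k):=\{x\in\Sigma_3:\ M_ix\in\Sigma_3 \text{ for } 1\le i\le k\}.
\]
How large is this set for most choices of the multipliers?

For positive integer multipliers, Abram and Lagarias \cite{AL14} built a finite automaton from which the Hausdorff dimension can be computed. Since $\sC(1,3M)=\sC(1,M)$, and $\sC(1,M)=\{0\}$ for $M\equiv2\pmod 3$, the case of interest is $M\equiv1\pmod3$. For such $M>1$ the dimension lies between $0$ and $\log_3\frac{1+\sqrt5}{2}$, by work of Abram, Bolshakov and Lagarias \cite{ABL17}. The lower value occurs for $M=43$ and the upper one for $M=3^k+1$. Those two papers analyze four infinite families of $M$ with very regular digits, and otherwise rely on computation.

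If the digits of $x$ and of $Mx$ behaved independently, the dimension would be
\begin{equation}
\delta:=2\log_32-1=\log_3\frac43\approx0.261860 .
\end{equation}
This paper proves that $\delta$ is the typical value. It also finds the exact size of the set of $3$-adic multipliers for which the prediction fails.

\subsection{Motivation: powers of $2$}

Erd\H{o}s \cite{Erd79} conjectured that $2^n\notin\Sigma_3$ for all $n\ge9$. The conjecture is open; see Yu \cite{Yu26} for a recent bound on the number of exceptions. Lagarias \cite{Lag09} proposed studying the $\lambda\in\ZZ_3$ such that $2^n\lambda\in\Sigma_3$ for many $n$, and this leads to the sets above with each $M_i$ a power of $2$. The following values are reported in \cite{AL14}.

\medskip
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$n$ & $1$ & $2$ & $3$ & $4$ & $5$ & $6$ & $7$\\ \hline
$\dim_H\sC(1,4^n)$ & $0.438$ & $0.256$ & $0.278$ & $0.287$ & $0.215$ & $0.244$ & $0.267$\\ \hline
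\end{tabular}
\end{center}
\medskip

Two questions about general $M$ come from this work. Lagarias \cite[Problem 2]{Lag09} asked for bounds on the number of $M\le X$ with $\dim_H\sC(1,M)>0$. The integers in $\Sigma_3$ give a lower bound of order $X^{\log_32}$. The papers \cite{AL14} and \cite{ABL17} ask whether some measure of the complexity of the digits of $M$ forces $\dim_H\sC(1,M)$ to $0$, with a view to applying it to $M=2^n$.

\subsection{Hausdorff dimension results: integer multipliers}

\begin{thm}\label{thA} {\rm (Typical dimension)}
Let $\varepsilon>0$.

(1) The positive integers $M\equiv1\pmod3$ with
\[
\Big|\dim_H\sC(1,M)-\log_3\frac43\Big|>\varepsilon
\]
form a set of density zero.

(2) The positive integers $n$ with $|\dim_H\sC(1,4^n)-\log_3\frac43|>\varepsilon$ form a set of density zero.
\end{thm}

The proof gives more. There is a finite union of residue classes modulo a power of $3$, of relative density as near to $1$ as we wish, on which the dimension is within $\varepsilon$ of $\delta$ for \emph{every} $M$.

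By part (2), $\dim_H\sC(1,2^n)$ does not tend to $0$, so no measure of digit complexity can serve the purpose described above. Part (1) solves Lagarias's problem with an asymptotic formula.

\begin{cor}\label{corA} {\rm (Multipliers giving positive dimension)}
As $X\to\infty$,
\[
\#\{1\le M\le X:\ \dim_H\sC(1,M)>0\}=\Big(\frac12+o(1)\Big)X .
\]
\end{cor}

With two or more multipliers the typical intersection is $\{0\}$. This is elementary, see Proposition \ref{pr71}.

\subsection{Hausdorff dimension results: $3$-adic multipliers}

We obtain Theorem \ref{thA} by letting $M$ range over $\sU:=1+3\ZZ_3$. For $M\in\sU$ and $u\in\ZZ_3$ put
\[
\sC_M(u):=\{x\in\Sigma_3:\ u+Mx\in\Sigma_3\}.
\]
This is the slice of $\Sigma_3\times\Sigma_3$ by a line of slope $M$, and $\sC_M(0)=\sC(1,M)$.

\begin{thm}\label{thB} {\rm (Dichotomy for all slices)}
There is a set $\sN\subset\sU$ of Hausdorff dimension $0$ such that the following hold for every $M\in\sU\setminus\sN$ and every $u\in\ZZ_3$.

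(1) The Hausdorff dimension of $\sC_M(u)$ is either $0$ or $\log_3\frac43$.

(2) In the second case the function $(M',u')\mapsto\dim_H\sC_{M'}(u')$ on $\sU\times\ZZ_3$ is continuous at $(M,u)$.
\end{thm}

Our set $\sN$ contains all the integers in $\sU$. They are reached through part (2), in which $M'$ is unrestricted.

\begin{thm}\label{thC} {\rm (Size of the set of atypical multipliers)}
\[
\dim_H\Big\{M\in\sU:\ \dim_H\sC(1,M)\ne\log_3\frac43\Big\}=\log_32 .
\]
\end{thm}

\subsection{Methods and related work}

The upper bound for slices is a $3$-adic counterpart of real results of Shmerkin \cite{Shm19} and Wu \cite{Wu19}. We deduce it from Theorem \ref{th31}, whose real analogue is due to Hochman \cite{Hoc14} for self-similar measures and to Jordan and Rapaport \cite{JR21} for ergodic ones. We prove Theorem \ref{th31} in full, following the plan of Hochman's argument. The passage from large slices to invariant measures goes back to Furstenberg \cite{Fur70}. The $L^2$ estimate in Section \ref{sec4} adapts Shmerkin's device \cite{Shm14} of reserving a few digits for a Fourier argument of Erd\H{o}s--Kahane type.

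The main work is the lower bound. Theorems of Marstrand type \cite{Mar54} treat a typical line, whereas our lines have $u=0$ and integer slope. We therefore need a lower bound that is stable under perturbation, and we get it from a recurrent set of states, in the spirit of Moreira and Yoccoz \cite{MY01}. For real Cantor dusts, exact dimensions of individual slices, and the role of branching, are studied in the recent preprint \cite{Dust26}.

The obstacle in our setting is that the automaton can run for a long time without branching. Such a run imposes a linear congruence on $1/(1+M)$. We use this to show that, for all but very few $M$, some ball contains no state of slow growth. A random walk that stays within reach of this ball has positive entropy. We show that the higher digits of its states are then exactly uniformly distributed, so the walk grows at the same rate as a typical slice.

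\subsection{Limits of the results}

The results do not decide Erd\H{o}s's conjecture, and the proof gives no rate in Theorem \ref{thA}. We expect that $\dim_H\sC(1,4^n)\to\delta$ along all $n$, but we do not prove this. By Proposition \ref{pr51} it would imply that $1/(2(4^n+1))\notin\Sigma_3$ for all large $n$, a statement of the same kind as Erd\H{o}s's.

\subsection{Overview}

Section \ref{sec2} sets up the automaton for a $3$-adic multiplier. Section \ref{sec3} proves the entropy theorem and the upper bound. Section \ref{sec4} treats growth from a typical state, and Section \ref{sec5} treats states of slow growth. Section \ref{sec6} proves the lower bound and Theorems \ref{thB} and \ref{thC}. Section \ref{sec7} gives the applications to integers.

\subsection{Notation}

Logarithms and entropies are in base $3$ unless indicated. We write $H$ for Shannon entropy, $I$ for mutual information, and $t_+=\max(t,0)$. We put $e(t)=e^{2\pi it}$, and $\|t\|$ is the distance from $t$ to $\ZZ$. For $a\in\ZZ_3$ the fraction $a/3^n$ is read modulo $1$ when it occurs inside a periodic function. The Haar probability measure of $E\subset\ZZ_3$ is $|E|$, and \emph{irrational} means not in $\QQ$.

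For $0<\eta\le\frac12$ put $\kappa(\eta):=\eta\log2-\eta\log\eta-(1-\eta)\log(1-\eta)$, which tends to $0$ with $\eta$. At most $3^{\kappa(\eta)n}$ strings of length $n$ on three letters differ from a given string in at most $\eta n$ places.

%
\section{Symbolic Dynamics and the Carry Graph}\label{sec2}

\subsection{The carry graph}

Fix $M\in\sU$ and let $\sA:=\{0,1\}^2$.

\begin{defn}
The \emph{carry graph} $\sG_M$ has vertex set $\ZZ_3$. It has an edge from $u$ to $u'$ labeled $(a,b)\in\sA$ whenever $u+Ma=b+3u'$.
\end{defn}

For a positive integer $M$, the part of $\sG_M$ reachable from $0$ is the automaton of \cite{AL14}. A vertex $u\equiv0\pmod3$ has two exit edges, labeled $(0,0)$ and $(1,1)$, and we call it a \emph{branch vertex}. A vertex $u\equiv1$ has only the exit edge $(0,1)$, and a vertex $u\equiv2$ has only the exit edge $(1,0)$. In particular every path can be prolonged.

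For a finite or infinite word $w=(a_0,b_0)(a_1,b_1)\cdots$ put
\[
x(w):=\sum_j a_j3^j,\qquad y(w):=\sum_j b_j3^j,\qquad \ell(w):=y(w)-Mx(w).
\]
A word $w\in\sA^n$ labels a path from $u$ if and only if $\ell(w)\equiv u\pmod{3^n}$, and that path ends at
\begin{equation}\label{eq-end}
3^{-n}\big(u-\ell(w)\big).
\end{equation}
Thus the labels of the paths of length $n$, together with their endpoints modulo $3^b$, depend only on $(M,u)$ modulo $3^{n+b}$.

Let $\Omega:=\sA^{\NN}$, with shift $\sigma$, and let $\omega^n$ be the prefix of length $n$ of $\omega\in\Omega$. Then
\begin{equation}\label{eq-shift}
\ell(\omega)=\ell(\omega^n)+3^n\ell(\sigma^n\omega).
\end{equation}
The word $\omega$ labels an infinite path from $u$ exactly when $\ell(\omega)=u$, so
\[
\sC_M(u)=\{x(\omega):\ \ell(\omega)=u\}.
\]

Let $F(u)$ be the endpoint of the exit edge from $u$ that is not labeled $(1,1)$. By \eqref{eq-end}, $F^n$ maps each residue class modulo $3^n$ affinely onto $\ZZ_3$. Hence $F$, with Haar measure, is a Bernoulli shift on three symbols, and is ergodic. Moreover, if $\sB$ is a residue class modulo $3^k$, then
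\begin{equation}\label{eq-avoid}
\{u:\ F^{ik}(u)\notin\sB \text{ for } 0\le i<t\}\ \text{ consists of $(3^k-1)^t$ classes modulo } 3^{kt}.
\end{equation}

\subsection{Path counts and dimension}

Let $N_n(u)$ be the number of paths of length $n$ from $u$ in $\sG_M$. Let $N_n^W(u)$ be the number of these that end in a set $W$.

\begin{lem}\label{le22}
(1) If $N_n(v)\le3^{an}$ for all $v$, then $\dim_H\sC_{M'}(u)\le a$ for all $u$ and all $M'\equiv M\pmod{3^n}$.

(2) Let $W$ be a union of classes modulo $3^b$, with $N_n^W(v)\ge3^{an}$ for all $v\in W$. If $M'\equiv M\pmod{3^{n+b}}$ and $\sG_{M'}$ has a path from $u$ to $W$, then $\dim_H\sC_{M'}(u)\ge a$.
\end{lem}

\begin{proof}
In both parts the hypothesis on path counts also holds in $\sG_{M'}$. In (1) it shows that $\sC_{M'}(u)$ meets at most $3^{atn}$ classes modulo $3^{tn}$ for each $t$.

In (2), $\sC_{M'}(u)$ contains an affine copy of $\sC_{M'}(v)$ for some $v\in W$. Starting at $v$, repeatedly choose a path of length $n$ ending in $W$, uniformly at random. A path from $v$ with label $w$ of given length is determined by $x(w)$. So we get a probability measure on $\sC_{M'}(v)$ that gives mass at most $3^{-atn}$ to each class modulo $3^{tn}$, and the mass distribution principle applies.
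\end{proof}

\begin{defn}
A vertex $u$ of $\sG_M$ is \emph{thin} if $N_n(u)=3^{o(n)}$ as $n\to\infty$.
\end{defn}

If $u$ is thin then $\dim_H\sC_M(u)=0$, and all vertices reachable from $u$ are thin. Put $z(w):=x(w)+y(w)$. This addition has no carries, and a digit of $z(w)$ equals $1$ unless the corresponding edge leaves a branch vertex.

\begin{lem}\label{le24}
Let $u$ be thin, let $\eta>0$, and fix a finite path from $u$. For all large $n$ it extends to a path with label $w\in\sA^n$ such that at most $\eta n$ of the $n$ ternary digits of $z(w)$ differ from $1$. This label satisfies
\begin{equation}\label{eq-lin}
(1+M)\,x(w)\equiv z(w)-u\pmod{3^n}.
\end{equation}
\end{lem}

\begin{proof}
At each further branch vertex take an exit edge with the smaller number of completions to length $n$. Each such choice at least halves the number of completions, so there are at most $\log_2N_n(u)=o(n)$ of them. The congruence restates $\ell(w)\equiv u$.
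\end{proof}

%
\section{Entropy of Invariant Measures}\label{sec3}

In this section $M\in\sU$ is irrational. Fix $s\ge1$. Up to the end of Proposition \ref{pr35}, the lengths and positions $i,j,k,m,n$ are multiples of $s$.

\subsection{A projection theorem}

Let $\ell_n:=\ell(\omega)\bmod3^n$, which is a function of $\omega^n$. By \eqref{eq-shift}, $\ell_{n+m}$ and $\omega^n$ determine $\ell_m\circ\sigma^n$. So for a $\sigma^s$-invariant probability measure $\nu$ on $\Omega$, the sequences $H(\omega^n)$ and $H(\omega^n\mid\ell_n)$ are subadditive. The limits
\[
h(\nu):=\lim_{n}\frac{H(\omega^n)}n,\qquad f(\nu):=\lim_n\frac{H(\omega^n\mid\ell_n)}n,\qquad d(\nu):=\lim_n\frac{H(\ell_n)}n
\]
therefore exist. The first two are infima, and $h(\nu)=f(\nu)+d(\nu)$.

\begin{thm}\label{th31}
If $\nu$ is ergodic for $\sigma^s$ and $f(\nu)>0$, then $d(\nu)=1$.
\end{thm}

We need three lemmas. The first is modeled on the proof of \cite[Theorem 1.6]{Hoc14}.

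\begin{lem}\label{le32}
For infinitely many $n$ the map $w\mapsto\ell(w)\bmod3^{3n}$ is injective on $\sA^n$.
\end{lem}

\begin{proof}
Otherwise, for all large $n$ there are integers $a_n,b_n$, not both zero and of absolute value less than $3^n$, with $a_nM\equiv b_n\pmod{3^{3n}}$. Then $a_n\neq0$. The integer $a_nb_{n+s}-a_{n+s}b_n$ is divisible by $3^{3n}$ and has absolute value less than $2\cdot3^{2n+s}$, so it vanishes for large $n$. Hence $b_n/a_n$ is eventually constant. As $|M-b_n/a_n|_3\le3^{-2n}$, this makes $M$ rational.
\end{proof}

\begin{lem}\label{le33}
Let $\nu$ be ergodic for $\sigma^s$. Let $g_{j,k}$, a function of $\omega^j$, be the entropy of the conditional law of $\ell_k\circ\sigma^j$ given $\omega^j$. Then
\[
\varepsilon_k:=\frac1k\sup_j\EE\,\big|g_{j,k}-d(\nu)k\big|\longrightarrow0\qquad(k\to\infty).
\]
\end{lem}

\begin{proof}
Put $\zeta=\sigma^j\omega$. Under the conditional law given $\omega^j$, let $p$ be the entropy of $\zeta^k$, and let $q$ be the conditional entropy of $\zeta^k$ given $\ell_k(\zeta)$. Then $g_{j,k}=p-q$. Stationarity gives $\EE p\ge h(\nu)k$, and so $\EE q\ge h(\nu)k-H(\ell_k)=f(\nu)k-o(k)$.

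Fix $m$, and let $\psi(\omega)\ge0$ be minus the logarithm of the $\nu$-conditional probability of $\omega^m$ given $\ell_m(\omega)$. Thus $\EE\psi=H(\omega^m\mid\ell_m)$. Cut $\zeta^k$ into blocks of length $m$ and two end pieces shorter than $m$, and expand $q$ by the chain rule. The end pieces contribute at most $3m$. For the block starting at position $i$, the conditioning determines $\ell_m(\sigma^i\zeta)$. By Gibbs' inequality this block contributes at most $\EE[\psi(\sigma^i\zeta)\mid\omega^j]$. Averaging over the $m/s$ ways to align the blocks gives
\[
q\le3m+\frac sm\sum_{0\le i<k,\ s\mid i}\EE[\psi(\sigma^i\zeta)\mid\omega^j].
\]
By the mean ergodic theorem the right side differs from $\frac kmH(\omega^m\mid\ell_m)$ by $o(k)$ in $L^1$, uniformly in $j$. As $m$ is arbitrary, $\EE(q-f(\nu)k)_+=o(k)$. Together with the lower bound for $\EE q$ this gives $\EE|q-f(\nu)k|=o(k)$. The same argument with the unconditional probability of $\omega^m$ gives $\EE|p-h(\nu)k|=o(k)$.
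\end{proof}

For random variables $A,B$ with values in $\ZZ/3^k\ZZ$ put
\[
D(A,B):=H(A+B)+H(A)-2H(A\mid B)=I(A+B;B)+I(A;B)\ge0 .
\]

\begin{lem}\label{le34}
Given $k>s$ and $\theta>0$, there is $c>0$ such that $D(A,B)\ge c$ whenever $H(A)\le k-s$ and $H(B\bmod3^s)\ge\theta$.
\end{lem}

\begin{proof}
By compactness it suffices to exclude $D(A,B)=0$. In that case $B$ is independent of $A$ and also of $A+B$. The law of $A$ is then invariant under translation by any difference of two values of $B$. One such difference is not divisible by $3^s$, so the law is invariant under a subgroup of order $3^{k-s+1}$. This gives $H(A)\ge k-s+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th31}]
Put $\alpha=d(\nu)$ and $\beta=f(\nu)$, and suppose that $\alpha<1$. Fix $k$ so large that $(1-\alpha)k>s$ and
\begin{equation}\label{eq-k}
\frac{\varepsilon_kk}{(1-\alpha)k-s}<\frac\beta8 .
\end{equation}
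Let $n\to\infty$ through the values in Lemma \ref{le32}. Regarding $\ell_n$ as an integer in $[0,3^n)$, put
\[
U:=\ell(\sigma^n\omega)\bmod3^{2n},\qquad V:=3^{-n}\big(\ell(\omega^n)-\ell_n\big)\bmod3^{2n}.
\]
The pair $(\ell_n,V)$ carries the same information as $\omega^n$, by the choice of $n$. The pair $(\ell_n,U+V)$ carries the same information as $\ell_{3n}$, by \eqref{eq-shift}. Also
\[
I(U;\omega^n)\le H(\omega^n)+H(\omega^{2n})-H(\omega^{3n})=o(n).
\]
It follows that
\begin{equation}\label{eq-ent}
H(U),\ H(U\mid\omega^n),\ H(U+V\mid\ell_n)\ \text{ all equal }\ 2\alpha n+o(n),
\end{equation}
and that $H(V\mid\ell_n,U)\ge\beta n-o(n)$.

Let $J$ be the set of multiples $j$ of $s$ in $[0,2n-k]$. Let $A_j,B_j\in\ZZ/3^k\ZZ$ be formed from the digits of $U,V$ in positions $j,\dots,j+k-1$, and let
\[
\sF_j:=(\ell_n,\ U\bmod3^j,\ V\bmod3^j).
\]
Given $\sF_j$, the corresponding block of $U+V$ differs from $A_j+B_j$ by a known carry. Split $J$ into $k/s$ progressions of step $k$. Summing along any one of them, the chain rule gives
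\begin{align}
\sum_j H(A_j+B_j\mid\sF_j)&\le H(U+V\mid\ell_n),\nonumber\\
\sum_j H(A_j\mid\sF_j)&\le H(U),\label{eq-mid}\\
\sum_j H(A_j\mid B_j,\sF_j)&\ge H(U\mid\omega^n)-2k .\nonumber
\end{align}
Now choose $j\in J$ uniformly, sample $\sF_j$, and let $(A,B)$ have the resulting conditional law of $(A_j,B_j)$. The entropies of $(A,B)$ are random quantities. The three inequalities and \eqref{eq-ent} show that
\begin{equation}\label{eq-D}
\EE\,D(A,B)\to0 .
\end{equation}

We check that Lemma \ref{le34} applies with probability bounded below. First,
\[
\sum_{j\in J}H(B_j\bmod3^s\mid\sF_j)\ge H(V\mid\ell_n,U)-k\ge\beta n-o(n).
\]
So $H(B\bmod3^s)$, which is at most $s$, has mean at least $s\beta/2-o(1)$. It is therefore at least $s\beta/4$ with probability at least $\beta/4-o(1)$.

Next, $\sF_j$ is a function of $\omega^{n+j}$, and given $\omega^{n+j}$ the variable $A_j$ is a translate of $\ell_k\circ\sigma^{n+j}$. By concavity $H(A)\ge\EE[g_{n+j,k}\mid\sF_j]$, so $\EE(\alpha k-H(A))_+\le\varepsilon_kk$. By \eqref{eq-mid} we have $\EE H(A)\le\alpha k+o(1)$. Hence $\EE(H(A)-\alpha k)_+\le\varepsilon_kk+o(1)$. By Markov's inequality and \eqref{eq-k}, the probability that $H(A)>k-s$ is less than $\beta/8$ for large $n$.

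Lemma \ref{le34} now gives $\EE D(A,B)\ge c\,(\beta/8-o(1))$, contradicting \eqref{eq-D}.
\end{proof}

\subsection{Upper bounds for path counts}

Let $Y\subset\Omega$ be closed and nonempty, with $\sigma^sY\subset Y$. Put $Y_n:=\{\omega^n:\omega\in Y\}$ and
\[
R_n:=\max_u\#\{w\in Y_n:\ \ell(w)\equiv u \ (\bmod\ 3^n)\},\qquad\gamma:=\limsup_{n\to\infty}\frac{\log R_n}n .
\]

\begin{prop}\label{pr35}
If $\gamma>0$, then $\#Y_n\ge3^{(1+\gamma)n}$, and $\ell(Y)$ meets $3^{n-o(n)}$ classes modulo $3^n$.
\end{prop}

\begin{proof}
Choose one extension in $Y$ of each of the $R_n$ words in a largest class, and let $\mu_n$ be the uniform measure on these extensions. Put $\nu_n=\frac sn\sum_{0\le i<n,\,s\mid i}\sigma^i\mu_n$. Cutting into blocks as in Lemma \ref{le33}, and using concavity of conditional entropy, we get
\[
\log R_n=H_{\mu_n}(\omega^n\mid\ell_n)\le3m+\frac nmH_{\nu_n}(\omega^m\mid\ell_m).
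\]
So some limit point of $(\nu_n)$ is a $\sigma^s$-invariant measure on $Y$ with $f\ge\gamma$.

The function $f$ is upper semicontinuous, being an infimum of continuous functions. It is affine, since the entropy of a mixture of two measures is within $\log2$ of the corresponding average of entropies. By Bauer's maximum principle there is an ergodic $\nu$ on $Y$ with $f(\nu)\ge\gamma$. Theorem \ref{th31} gives $d(\nu)=1$ and $h(\nu)\ge1+\gamma$, and both assertions follow.
\end{proof}

\begin{cor}\label{co36}
(1) We have $\max_uN_n(u)\le3^{\delta n+o(n)}$.

(2) Let $\sA'_n$ consist of the words in $\sA^n$ with the letter $(0,0)$ in each position divisible by $5$. Each class modulo $3^n$ contains $\ell(w)$ for at most a proportion $3^{-n+o(n)}$ of the words $w\in\sA'_n$.

(3) Let $\sB\subset\ZZ_3$ be a ball, and let $Z$ be the set of vertices having no path, of any length $\ge0$, to $\sB$. Then $N_n(u)\le3^{o(n)}$ uniformly for $u\in Z$.
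\end{cor}

\begin{proof}
For (1) take $s=1$ and $Y=\Omega$. For (2) take $s=5$, and let $Y$ consist of the infinite words of the stated form. Since $\frac45\log4>1$, we get $\gamma\le\frac45\log4-1$. Lengths not divisible by $5$ cost only a bounded factor.

In (3) we may assume that $Z$ is nonempty. It is closed, by \eqref{eq-end}, and no edge leaves it. So $Y=\ell^{-1}(Z)$ is closed and $\sigma Y\subset Y$. If $\sB$ is a class modulo $3^k$, then by \eqref{eq-avoid} the set $Z$ meets at most $(3^k-1)^t$ classes modulo $3^{kt}$. Proposition \ref{pr35} forces $\gamma=0$, and $N_n(u)\le R_n$ for $u\in Z$.
\end{proof}

%
\section{Growth from Typical Vertices}\label{sec4}

\subsection{A Fourier estimate}

For residues $\xi,\tau$ modulo $3^n$ put
\[
\varphi_n(\xi):=\prod_{j=0}^{n-1}\cos^2(\pi\xi3^{j-n}),\qquad\Phi_n(\tau):=\sum_{\xi\bmod3^n}\varphi_n(\xi)\,\varphi_n(M\xi+\tau).
\]
Call $(w,w')\in\sA^n\times\sA^n$ a \emph{collision} if $\ell(w)\equiv\ell(w')\pmod{3^n}$. The number $\varphi_n(\xi)$ is the squared modulus of the mean of $e(\xi x(w)/3^n)$ over $w\in\sA^n$. Orthogonality therefore gives
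\begin{equation}\label{eq-Phi}
\Phi_n(\tau)=\frac{3^n}{16^n}\sum_{\text{collisions}}e\Big(\frac{\tau\,(x(w)-x(w'))}{3^n}\Big).
\end{equation}
In particular $0\le\Phi_n(\tau)\le\Phi_n(0)$, and $\Phi_n(0)\ge1$. We call $\xi$ \emph{$\eta$-sparse} if its expansion modulo $3^n$ with digits $-1,0,1$ has at most $\eta n$ nonzero digits.

\begin{lem}\label{le41}
Let $M$ be irrational and $\eta>0$. There is $c>0$ such that, for all large $n$ and all $\tau$, the terms in which $\xi$ and $M\xi+\tau$ are not both $\eta$-sparse contribute at most $3^{-cn}$ to $\Phi_n(\tau)$.
\end{lem}

\begin{proof}
Write $\varphi_n=\varphi'\varphi''$, where $\varphi''$ collects the factors with $5\mid j$. The analogue of \eqref{eq-Phi} for $\sA'_n$, with Corollary \ref{co36}(2), gives
\[
\sum_\xi\varphi'(\xi)\varphi'(M\xi+\tau)\le3^{o(n)}
\]
uniformly in $\tau$. If the digit of $\xi$ in position $i$ is nonzero, then $\|\xi/3^{i+1}\|\ge\frac16$. Taking for $j$ the largest multiple of $5$ not exceeding $n-i-1$, we get $\|\xi3^{j-n}\|\ge\frac1{486}$. Each $j$ serves at most five values of $i$. So $\varphi''(\xi)\le(\cos\frac{\pi}{486})^{2\eta n/5}$ unless $\xi$ is $\eta$-sparse. The same applies to $M\xi+\tau$, and the lemma follows.
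\end{proof}

\subsection{The growth rate}

Let $\sN_1$ be the set of $M\in\sU$ with the following property: for every $\eta>0$ there are infinitely many $n$ admitting a unit $\xi$ modulo $3^n$ such that $\xi$ and $M\xi$ are both $\eta$-sparse.

\begin{prop}\label{pr42}
(1) The set $\sN_1$ has Hausdorff dimension $0$ and contains $\sU\cap\QQ$.

(2) If $M\in\sU\setminus\sN_1$, then $\liminf_{n}\frac1n\log N_n(u)\ge\delta$ for Haar almost every $u$.
\end{prop}

\begin{proof}
(1) For given $\eta$ and $n$ the condition confines $M$ to $3^{2\kappa(\eta)n}$ classes modulo $3^n$. So $\dim_H\sN_1\le2\kappa(\eta)$ for every small $\eta$. For rational $M$ take $\xi$ to be its denominator.

(2) The function $\rho_n(u):=(3/4)^nN_n(u)$ is $3^n$ times the probability that $\ell(\omega)\equiv u\pmod{3^n}$, for uniformly random $\omega$. Thus $(\rho_n)$ is a martingale on $\ZZ_3$ with mean $1$, and $\int\rho_n^2=\Phi_n(0)$. Since $\varphi_n(3\xi)=\varphi_{n-1}(\xi)$, the difference $\Phi_n(0)-\Phi_{n-1}(0)$ is the contribution of the units $\xi$. By Lemma \ref{le41} and the definition of $\sN_1$, this decays exponentially.

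The martingale is therefore bounded in $L^2$, and its limit is positive on a set $E$ with $|E|>0$. On $E$ we have $\frac1n\log N_n\to\delta$. By ergodicity almost every $u$ has $F^j(u)\in E$ for some $j$, and $N_{n+j}(u)\ge N_n(F^j(u))$.
\end{proof}

%
\section{Thin Vertices}\label{sec5}

\subsection{Multipliers with a thin initial vertex}

Let $\sT$ be the set of $M\in\sU$ for which the vertex $0$ of $\sG_M$ is thin.

\begin{prop}\label{pr51}
(1) If $M\in\sU$ and $\frac1{2(1+M)}\in\Sigma_3$, then $M\in\sT$ and $\sC(1,M)$ is countable.

(2) We have $\dim_H\sT=\log_32$.
\end{prop}

\begin{proof}
(1) Put $x=\frac1{2(1+M)}$, so that $x\equiv1\pmod3$ and $Mx=\frac12-x$. Since $\frac12=2+3+3^2+\cdots$, the digits of $(x,Mx)$ form a word with first letter $(1,1)$ and all later letters $(0,1)$ or $(1,0)$. So a path that leaves the loop at $0$ never meets another branch vertex. Hence $N_n(0)=n+1$ and $\sC(1,M)=\{0\}\cup\{3^jx:j\ge0\}$.

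(2) The map $x\mapsto\frac1{2x}-1$ is an isometry of $\sU$, and by (1) it sends $\Sigma_3\cap\sU$ into $\sT$. This gives the lower bound. Conversely let $M\in\sT$, and apply Lemma \ref{le24} to the edge $(1,1)$ from $0$. Then $x(w)$ is a unit and $1+M\equiv z(w)/x(w)\pmod{3^n}$. So for all large $n$ the multiplier $M$ lies in a fixed family of at most $2^n3^{\kappa(\eta)n}$ classes modulo $3^n$. Let $\eta\to0$.
\end{proof}

\subsection{Multipliers with a dense set of thin vertices}

Every $\sG_M$ has thin vertices. For example, if $u\in-\frac12-(1+M)\Sigma_3$, then there is only one infinite path from $u$. The next result says that for nearly all $M$ the thin vertices avoid some ball. Let $\sN_2$ be the set of irrational $M\in\sU$ for which they are dense in $\ZZ_3$.

\begin{thm}\label{th52}
The set $\sN_2$ has Hausdorff dimension $0$.
\end{thm}

\begin{proof}
Fix a small $\eta>0$ and put $\kappa=\kappa(\eta)$. The function $\Phi_k$ depends only on $M$ modulo $3^k$. Call a class modulo $3^k$ \emph{good} if $\Phi_k(\tau)\le10^{-3}$ for all but at most $3^{2\kappa k}$ residues $\tau$. At most $3^{2\kappa k}$ residues have the form $\xi_2-M\xi_1$ with $\xi_1,\xi_2$ both $\eta$-sparse. So by Lemma \ref{le41} each irrational $M$ lies in a good class for all large $k$. As $\eta$ is arbitrary and there are countably many classes, it suffices to prove the following. \medskip

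\noindent{\bf Claim.} {\em The part of $\sN_2$ in a good class modulo $3^k$ has Hausdorff dimension at most $2\kappa+6/k$.}\medskip

Fix the class. This fixes the set of collisions in $\sA^k\times\sA^k$; let $Q$ be their number. Choose $\eta'>0$ with $4^k\kappa(\eta')\le1/k$. For $n$ divisible by $k$, a \emph{scheme} is a family $(z_w)_{w\in\sA^k}$ of integers in $[0,3^n)$ such that $z_w\equiv z(w)\pmod{3^k}$ and at most $\eta'n$ digits of each $z_w$ differ from $1$. There are at most $3^{n/k}$ schemes.

\emph{Step 1: conditions on $M$.} Let $M\in\sN_2$ lie in the class, and put $\lambda=1/(1+M)\in\ZZ_3$. For each residue $r$ modulo $3^k$ choose a thin vertex $u_r\equiv r$. Each $w\in\sA^k$ labels a path from $u_r$, where $r\equiv\ell(w)$. Extend all these paths by Lemma \ref{le24}. For all large $n$ we obtain, by \eqref{eq-lin}, a scheme such that the first $n$ digits of every $\lambda(z_w-u_r)$ are $0$ or $1$. Therefore, for $j\in\{0,k,\dots,n-k\}$,
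\[
t_w:=\frac{\lambda(z_w-u_r)}{3^{j+k}}\bmod1\quad\text{lies in }[0,\tfrac12].
\]
On this interval
\[
\sin2\pi t+\tfrac12\cos4\pi t=\tfrac12+\sin2\pi t\,(1-\sin2\pi t)\ge\tfrac12 .
\]
For $a=1,2$ let $m_a(r)$ be the mean of $e(at_w)$ over the $N_k(r)$ words with $\ell(w)\equiv r$. Then $|m_1(r)|+\frac12|m_2(r)|\ge\frac12$, so $|m_1(r)|^2+|m_2(r)|^2\ge\frac15$. Average this over $r$ with weights $N_k(r)^2/Q$. The unknown vertices $u_r$ cancel, and we obtain
\begin{equation}\label{eq-G}
G_{1,j}(\lambda)+G_{2,j}(\lambda)\ge\frac15,\qquad G_{a,j}(\lambda):=\frac1Q\sum_{\text{collisions}}e\Big(\frac{a\lambda(z_w-z_{w'})}{3^{j+k}}\Big).
\end{equation}

\emph{Step 2: counting solutions.} Fix a scheme, and regard \eqref{eq-G} as a condition on a variable $\lambda$ modulo $3^{j+k}$. Fix $\lambda_0$ and $a$, and let $S$ be the set of $t$ modulo $3^k$ with $G_{a,j}(\lambda_0+3^jt)\ge\frac1{10}$. For a collision we have
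\[
z_w-z_{w'}\equiv(1+M)\big(x(w)-x(w')\big)\pmod{3^k},
\]
where only the fixed class of $M$ enters. Summing over $t\in S$ gives
\[
\frac{\#S}{10}\le\frac1Q\sum_{\text{collisions}}\Big|\sum_{t\in S}e\Big(\frac{at(1+M)(x(w)-x(w'))}{3^k}\Big)\Big| .
\]
We now argue as in the Hal\'asz--Montgomery inequality. The factor $a(1+M)$ is a unit, so Cauchy--Schwarz, \eqref{eq-Phi} and goodness give
\[
\frac{(\#S)^2}{100}\le\sum_{t,t'\in S}\frac{\Phi_k\big(a(1+M)(t-t')\big)}{\Phi_k(0)}\le3^{2\kappa k}\,\#S+\frac{(\#S)^2}{1000}.
\]
Hence $\#S\le112\cdot3^{2\kappa k}$. Allowing for both values of $a$, each residue modulo $3^j$ has at most $3^{2\kappa k+5}$ lifts modulo $3^{j+k}$ that satisfy \eqref{eq-G}.

Multiply these bounds over $j$ and sum over the schemes. For all large $n$ divisible by $k$, the number $1/(1+M)$ then lies in a fixed family of at most $3^{(2\kappa+6/k)n}$ classes modulo $3^n$. Since $M\mapsto1/(1+M)$ preserves distances on $\sU$, the claim follows.
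\end{proof}

%
\section{Hausdorff Dimension of Slices}\label{sec6}

Put $\sN:=\sN_1\cup\sN_2$, a set of Hausdorff dimension $0$. Fix $M\in\sU\setminus\sN$, which is irrational, and fix a ball $\sB$ containing no thin vertex of $\sG_M$.

\subsection{A recurrent set of vertices}

\begin{lem}\label{le61}
If $u$ is not thin, then there are two paths from $u$ to $\sB$, neither of which is an initial segment of the other.
\end{lem}

\begin{proof}
Let $Z$ be as in Corollary \ref{co36}(3). Its vertices are thin, so $u\notin Z$. Suppose that for each $n$ at most one path of length $n$ from $u$ ends outside $Z$. Sorting the other paths by their first entry into $Z$ gives $N_n(u)\le1+2n\cdot3^{o(n)}$, so $u$ is thin. Hence two distinct paths of equal length end outside $Z$, and both can be continued to $\sB$.
\end{proof}

\begin{prop}\label{pr62}
There is a set $W\supset\sB$, a union of classes modulo some $3^b$, with the following properties.

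(1) For all large $k$ we have $N_k^W(u)\ge2$ for every $u\in W$.

(2) For each $\varepsilon>0$ the measure of $\{u\in\ZZ_3:\ N_k^W(u)<3^{(\delta-\varepsilon)k}\}$ tends to $0$ as $k\to\infty$.
\end{prop}

\begin{proof}
Lemma \ref{le61} applies to each $u\in\sB$, and the same two words work for all vertices near $u$. By compactness the paths may be taken of length at most some $T$. Let $W$ be the set of vertices having a path of length at most $T$ to $\sB$. By \eqref{eq-end} it is a union of classes modulo a power of $3$.

Each vertex of $W$ has an edge into $W$, namely the first edge of a path to $\sB$ of length between $1$ and $T$. Thus a path that has reached $W$ can be prolonged indefinitely inside $W$. Going to $\sB$ and then following the two returning paths proves (1) for $k\ge2T$.

For (2), fix $t$, let $u$ be Haar random, and condition on $u$ modulo $3^{k-t}$. This determines the labels of the $N_{k-t}(u)$ paths of length $k-t$, and the endpoint $v$ of each is Haar distributed. By \eqref{eq-avoid}, the probability $p_t$ that $v,F(v),\dots,F^t(v)$ all miss $\sB$ tends to $0$ as $t\to\infty$. If they do not all miss it, the path extends to one of length $k$ ending in $W$. By Markov's inequality $N_k^W(u)\ge\frac12N_{k-t}(u)$ outside a set of measure $2p_t$. Let $k\to\infty$ using Proposition \ref{pr42}(2), and then let $t\to\infty$.
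\end{proof}

\subsection{From typical vertices to all vertices}

\begin{thm}\label{th63}
For each $\varepsilon\in(0,\delta)$ there is $n\ge1$ such that $N_n^W(u)\ge3^{(\delta-3\varepsilon)n}$ for every $u\in W$.
\end{thm}

\begin{proof}
Fix $k$ so large that Proposition \ref{pr62}(1) holds and the set
\[
E:=\{u:\ N_k^W(u)<3^{(\delta-\varepsilon)k}\}
\]
has $|E|\le\varepsilon3^{-b}$. Note that $E$ is a union of classes modulo $3^{k+b}$.

Define a Markov chain on the compact set $W$ as follows. From $u$, choose uniformly one of the paths of length $k$ ending in $W$, and move to its endpoint $u'$. The law of its label $w$ depends only on $u$ modulo $3^{k+b}$. In particular the transition operator preserves continuous functions. \medskip

\noindent{\bf Claim.} {\em Every stationary probability measure $\mu$ of this chain has $\mu(E)\le\varepsilon$.}\medskip

It suffices to treat an extreme stationary measure. For such $\mu$ the stationary process of vertices and chosen paths is ergodic. Concatenating its labels gives a random $\omega\in\Omega$ whose law $\nu$ is invariant and ergodic for $\sigma^k$, and $\ell(\omega)$ is the initial vertex $u$. Each step chooses uniformly among at least two words, so
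\[
H(\omega^{kt}\mid\ell_{kt})\ge H(\omega^{kt}\mid u)\ge t\log2 .
\]
Thus $f(\nu)>0$, and Theorem \ref{th31} with $s=k$ gives $H(u\bmod3^n)=n-o(n)$.

Put $\Delta_j:=H(u\bmod3^{j+k}\mid u\bmod3^j)\le k$. Recall that $u'=3^{-k}(u-\ell(w))$ also has law $\mu$. For $j\ge b$ we get
\begin{align*}
\Delta_j&=H(u'\bmod3^{j+k}\mid u'\bmod3^j)\\
&\ge H(u'\bmod3^{j+k}\mid u\bmod3^{j+k},\,w)\\
&=H(u\bmod3^{j+2k}\mid u\bmod3^{j+k},\,w)=\Delta_{j+k}.
\end{align*}
The last equality holds because $w$ is conditionally independent of $u$ given $u$ modulo $3^{j+k}$. Hence $H(u\bmod3^{b+tk})\le b+t\Delta_b$ for all $t$, which forces $\Delta_b=k$. In other words, given the first $b$ digits of $u$, the next $k$ digits are exactly uniform. So $\mu(E)\le3^b|E|\le\varepsilon$, proving the claim.

By the claim, every stationary $\mu$ satisfies
\begin{equation}\label{eq-stat}
\int\log N_k^W\,d\mu\ge(1-\varepsilon)(\delta-\varepsilon)k\ge(\delta-2\varepsilon)k .
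\end{equation}
Suppose the theorem is false. Then for each $t$ some $u_t\in W$ has $\log N_{kt}^W(u_t)<(\delta-3\varepsilon)kt$. Start the chain at $u_t$, and let $\mu_t$ be the average of the laws of its positions at times $0,\dots,t-1$. By the chain rule, the word formed by its first $t$ steps has entropy $t\int\log N_k^W\,d\mu_t$. This word takes at most $N_{kt}^W(u_t)$ values, so $\int\log N_k^W\,d\mu_t<(\delta-3\varepsilon)k$. Any limit point of $(\mu_t)$ is stationary, and $\log N_k^W$ is continuous on $W$. This contradicts \eqref{eq-stat}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
If $u$ is thin, then $\dim_H\sC_M(u)=0$. Otherwise Lemma \ref{le61} gives a path from $u$ to $\sB\subset W$. For all $(M',u')$ near $(M,u)$, its label also gives a path in $\sG_{M'}$ from $u'$ to $W$. Let $\varepsilon\in(0,\delta)$. By Lemma \ref{le22}, Corollary \ref{co36}(1) and Theorem \ref{th63},
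\[
\delta-3\varepsilon\le\dim_H\sC_{M'}(u')\le\delta+\varepsilon
\]
on a neighborhood of $(M,u)$. This proves both parts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
The set in question contains $\sT$. By the preceding proof it is contained in $\sT\cup\sN$. Now apply Proposition \ref{pr51}(2).
\end{proof}

%
\section{Applications}\label{sec7}

\subsection{Integer multipliers and powers of $2$}

\begin{proof}[Proof of Theorem \ref{thA}]
Let $O$ be the interior of the set of $M\in\sU$ with $|\dim_H\sC(1,M)-\delta|\le\varepsilon$. By Theorems \ref{thB} and \ref{thC}, the set $\sU\setminus O$ has Hausdorff dimension at most $\log_32$, and so has Haar measure zero. Let $\varepsilon'>0$. Since $O$ is open, there is $k$ such that $O$ contains all but a proportion $\varepsilon'$ of the $3^{k-1}$ classes modulo $3^k$ in $\sU$.

The positive integers $M\equiv1\pmod3$ run periodically through these $3^{k-1}$ classes. So do the powers of $4$, because $4$ has order $3^{k-1}$ modulo $3^k$. Each exceptional set therefore has upper density at most $\varepsilon'$, and $\varepsilon'$ is arbitrary.
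\end{proof}

The same proof applies to any sequence equidistributed in $\sU$, such as the primes congruent to $1$ modulo $3$.

\begin{proof}[Proof of Corollary \ref{corA}]
Write $M=3^jM_0$ with $3\nmid M_0$, so that $\sC(1,M)=\sC(1,M_0)$. The dimension is $0$ if $M_0\equiv2\pmod3$. By Theorem \ref{thA}(1) it is positive for almost all $M_0\equiv1\pmod3$. The density is thus $\sum_{j\ge0}3^{-j-1}=\frac12$.
\end{proof}

\subsection{Several multipliers}

The tables in \cite{AL14} show dimension $0$ for nearly all the sets computed with two or more powers of $4$ as multipliers. This too is the typical behavior.

\begin{prop}\label{pr71}
The pairs of positive integers $M_1,M_2\equiv1\pmod3$ with $\sC(1,M_1,M_2)\ne\{0\}$ have density zero. So do the pairs $(n_1,n_2)$ with $\sC(1,4^{n_1},4^{n_2})\ne\{0\}$.
\end{prop}

\begin{proof}
If the set has a nonzero element, then after dividing by a power of $3$ it has an element $x\equiv1\pmod3$. Then $M_i=y_i/x$ with $x,y_1,y_2\in\Sigma_3\cap\sU$. This confines $(M_1,M_2)$ to at most $8^{k-1}$ of the $9^{k-1}$ classes modulo $3^k$ in $\sU\times\sU$. Let $k\to\infty$.
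\end{proof}

\end{document}
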